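\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\Bin}{\mathop{\rm Bin}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the degree phase transition\\ in randomised reproducing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Jordan's theorem on the degrees in the randomised reproducing graph with parameters $\alpha$, $\beta>0$ and $\gamma$. When $(1+\gamma)(\alpha+\gamma)<1$, the empirical degree distribution has an almost sure limit, whose $p$th moment is finite exactly when $(1+\gamma)^p+(\alpha+\gamma)^p<2$. Otherwise every fixed degree almost surely has limiting frequency zero. Almost sure convergence comes from a telescoping sum of variances. The divergence of the degrees and of their fractional moments comes from one inequality for a generating function. No recurrence theory for Markov chains is needed, and the two boundary cases omitted from the original theorem require no separate argument.
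\end{abstract}

\section{Introduction}

In this paper we give a short, self-contained proof of the main theorem of Jordan \cite{jordan}, which describes the degrees in a random graph whose vertices all reproduce at every step. His model is a random version of the reproducing graphs of Southwell and Cannings \cite{sc} and of the Iterated Local Transitivity model of Bonato et al.\ \cite{ILT}.

Fix $\alpha,\beta,\gamma\in[0,1]$ and a finite simple graph $G_0$ with at least one vertex. Each vertex $v$ of $G_n$ gives two vertices of $G_{n+1}$, its continuation $v1$ and its child $v0$. By the descendants of $v$ we mean all vertices obtained by appending binary digits to $v$. Given $G_0,\dots,G_n$, the edges of $G_{n+1}$ are the following, all choices being made independently.
\begin{description}
\item[(a)] Every edge $\{u,v\}$ of $G_n$ gives the edge $\{u1,v1\}$.
\item[(b)] Every vertex $v$ of $G_n$ gives the edge $\{v0,v1\}$ with probability $\beta$.
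\item[(c)] Every edge $\{u,v\}$ of $G_n$ gives each of $\{u0,v1\}$ and $\{u1,v0\}$ with probability $\gamma$.
\item[(d)] Every edge $\{u,v\}$ of $G_n$ gives the edge $\{u0,v0\}$ with probability $\alpha$.
\end{description}

Write $p^{(n)}_d$ for the fraction of the vertices of $G_n$ that have degree $d$, so that $\E p^{(n)}_d$ is the probability that a uniformly chosen vertex has degree $d$. We prove both theorems of \cite{jordan} on these quantities. The first concerns $\beta=0$, and the second is the main result.

\begin{thm}\label{beta0}
Suppose that $\beta=0$.
\begin{description}
\item[(a)] If $(1+\gamma)(\alpha+\gamma)\leq1$ and $(\alpha,\gamma)\neq(1,0)$, then $p^{(n)}_0\to1$ almost surely and in mean.
\item[(b)] If $(1+\gamma)(\alpha+\gamma)>1$ and $G_0$ has an edge, then $\E p^{(n)}_0$ has a limit smaller than $1$.
\end{description}
\end{thm}

The two degenerate cases excluded here are not mentioned in the statement in \cite{jordan}, but the exclusions are necessary. If $(\alpha,\beta,\gamma)=(1,0,0)$ then $G_n$ consists of $2^n$ disjoint copies of $G_0$, and if $\beta=0$ then an edgeless graph stays edgeless.

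\begin{thm}\label{main}
Suppose that $\beta>0$.
\begin{description}
\item[(a)] If $(1+\gamma)(\alpha+\gamma)<1$, then almost surely $p^{(n)}_d\to\pr(X=d)$ for every $d$, where $X$ is an $\N_0$-valued random variable whose law does not depend on $G_0$.
\item[(b)] For this $X$ and any $p>0$, we have $\E X^p<\infty$ if and only if $(1+\gamma)^p+(\alpha+\gamma)^p<2$.
\item[(c)] If $(1+\gamma)(\alpha+\gamma)\geq1$, then almost surely $p^{(n)}_d\to0$ for every $d$.
\end{description}
\end{thm}

Note that this is slightly stronger than Theorem 2 of \cite{jordan}, which leaves out the case of equality in both (b) and (c).

The proof in \cite{jordan} classifies the Markov chain formed by the degrees along a random line of descent. It uses three Foster--Lyapunov theorems from Meyn and Tweedie \cite{mt}, a theorem of Garc\'{i}a and Palacios \cite{gp} on negative moments, and the extinction criterion of Smith and Wilkinson \cite{sw}. It then passes from the chain to the graph by a limit in two time parameters.

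The chain is a branching process with immigration in a random environment, and there are general results on such processes. Bansaye \cite{bansaye} determines their limiting behaviour in distribution, the critical case included, and derives laws of large numbers for a related model of dividing cells. Basrak and Kevei \cite{bk} use implicit renewal theory to find the exact tail of the stationary law under a non-arithmeticity condition, which is finer information than (b). Recently Irons and Jordan \cite{ij} treated the critical reproducing graph. Using recurrence theorems for branching processes and for random affine maps, they show that the chain is null recurrent and deduce that there is no limiting degree distribution. Null recurrence gives $p^{(n)}_d\to0$ in mean, whereas (c) gives almost sure convergence. We do not address recurrence of the chain, which Theorem \ref{main} turns out not to require.

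Our proof rests on two observations. First, the graph grown from one vertex for $n+1$ steps contains two independent copies of the graph grown for $n$ steps. This alone forces its degree frequencies to converge almost surely, whatever the parameters, to the law of a possibly infinite random variable $X$ (Proposition \ref{conv}). Second, if $\beta>0$ and $(1+\gamma)^p+(\alpha+\gamma)^p\geq2$, then a maximum principle gives
$$1-\E(1-t)^X\geq\frac{\beta}{\beta+p}\,t^p\qquad(0<t\leq1)$$
(Proposition \ref{key}). Sending $p$ to $0$ proves (c), and for $p<1$ sending $t$ to $0$ shows that $\E X^p=\infty$.

Several ingredients are borrowed. The degree chain, the drift estimate for $x^p$, the use of independent copies of the one-vertex process, the comparison with $\beta=0$ and the monotonicity of $p_0^{(n)}$ in that case are all in \cite{jordan}. The summation of variances adapts the doubling argument of Kesten and Hammersley for superconvolutive sequences; see \cite{hammersley}. Fractional linear bounds such as \eqref{fl} below are standard, as in Agresti \cite{agresti}, and our use of Jensen's inequality for $p\geq1$ has a counterpart in \cite{bk}. The proof of Theorem \ref{beta0} specialises classical arguments \cite{agresti,sw}, and is written out so that nothing depends on a citation.

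\section{Pictures}

Let $H_n$ denote $G_n$ in the case where $G_0$ is a single vertex. The pictures show one possible outcome for $H_1$, $H_2$ and $H_3$. Dashed edges join vertices with different first digits. Removing them from $H_{n+1}$ leaves two independent copies of $H_n$, and can only lower degrees.

\begin{center}
\begin{tikzpicture}[y=1.2cm,every node/.style={draw,rounded corners,inner sep=2.5pt,font=\scriptsize}]
\node (a0) at (0,0.5) {0};
\node (a1) at (1.3,0.5) {1};
\draw[dashed] (a0)--(a1);

\node (b00) at (3.2,1) {00};
\node (b01) at (3.2,0) {01};
\node (b10) at (4.7,1) {10};
\node (b11) at (4.7,0) {11};
\draw[thick] (b00)--(b01) (b10)--(b11);
\draw[dashed] (b01)--(b11) (b00)--(b11);

\node (c000) at (6.7,1) {000};
\node (c010) at (6.7,0) {010};
\node (c001) at (8,1) {001};
\node (c011) at (8,0) {011};
\node (c111) at (9.7,1) {111};
\node (c110) at (9.7,0) {110};
\node (c101) at (11,1) {101};
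\node (c100) at (11,0) {100};
\draw[thick] (c000)--(c001) (c010)--(c011) (c001)--(c011) (c000)--(c011)
 (c110)--(c111) (c101)--(c111) (c100)--(c101);
\draw[dashed] (c011)--(c111) (c001)--(c111) (c011)--(c110);
\end{tikzpicture}
\end{center}

\section{Proofs of Theorems}

Put $\alpha_0=\alpha$ and $\alpha_1=1$, and define
$$m_i=\alpha_i+\gamma,\qquad M(p)=\tfrac12(m_0^p+m_1^p).$$
Choose a uniform vertex $v$ of $G_0$ and fair binary digits $\xi_1,\xi_2,\dots$, independently of each other and of the graphs. Let $X_n$ be the degree of $v\xi_1\cdots\xi_n$ in $G_n$, so that $\pr(X_n=d)=\E p^{(n)}_d$. Condition on $v$, on all the digits and on $G_0,\dots,G_n$. If $X_n=x$ and $\xi_{n+1}=i$, then by rules (a)--(d) the degree $X_{n+1}$ is distributed as
\begin{equation}\label{step}
R_i(x)=\Bin(x,\alpha_i)+\Bin(x,\gamma)+\Bin(1,\beta),
\end{equation}
with independent summands. In particular $\E R_i(x)=m_ix+\beta$.

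We first express \eqref{step} through generating functions. For $t\in[0,1]$, with the convention $0^0=1$, let
$$\psi_n(t)=1-\E(1-t)^{X_n},\qquad g_i(t)=1-(1-\alpha_it)(1-\gamma t)\in[0,1].$$
For a function $f$ on $[0,1]$ let
$$(Lf)(t)=\beta t+(1-\beta t)\,\frac{f(g_0(t))+f(g_1(t))}{2}.$$

\begin{lem}\label{gf}
We have $\psi_{n+1}=L\psi_n$. Moreover, for $i\in\{0,1\}$ and $t\in[0,1]$,
\begin{equation}\label{fl}
g_i(t)\geq\frac{m_it}{1+t}.
\end{equation}
\end{lem}

\begin{proof}
For the first claim, average the identity $\E(1-t)^{R_i(x)}=(1-\beta t)(1-g_i(t))^x$ over $i$ and $x$. For the second, $(1+t)g_i(t)-m_it=t^2\bigl(m_i-\alpha_i\gamma(1+t)\bigr)$, which is non-negative because $2\alpha_i\gamma\leq\alpha_i+\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{beta0}}

When $\beta=0$, all descendants of an isolated vertex are isolated. So $0$ is absorbing for $(X_n)$, and $p^{(n)}_0$ is non-decreasing. It therefore suffices to show that $\lim_n\pr(X_n>0)$ is zero in case (a) and positive in case (b).

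In case (a) we have $m_0m_1\leq1$ and $m_0<1$. By Markov's inequality and \eqref{step},
$$\pr(X_n>0\text{ for all }n\mid\xi_1,\xi_2,\dots)\leq \E X_0\cdot\inf_n m_{\xi_1}\cdots m_{\xi_n}.$$
Simple random walk is almost surely unbounded above, so for each $k\geq1$ there is an $n$ such that $\xi_1,\dots,\xi_n$ contains $k$ more zeros than ones. The product is then at most $m_0^k$. Hence the infimum is zero, proving (a).

Part (b) is not needed for Theorem \ref{main}. Here $M(0)=1$ and $M'(0)=\frac12\log(m_0m_1)>0$, so we can choose $q\in(0,1)$ with $\rho=M(-q)<1$. Let $T_0=1$ and $T_{n+1}=g_{\xi_{n+1}}(T_n)$. By \eqref{fl}, for $0<t\leq 1$ we have $g_i(t)>0$ and $g_i(t)^{-q}\leq m_i^{-q}(t^{-q}+1)$. Thus $\E T_{n+1}^{-q}\leq\rho\,\E T_n^{-q}+1$, and by induction $\E T_n^{-q}\leq1/(1-\rho)$. Iterating Lemma \ref{gf}, and then using $\psi_0(t)\geq t\,\pr(X_0>0)$ and Jensen's inequality, we obtain
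$$\pr(X_n>0)=\psi_n(1)=\E\psi_0(T_n)\geq\pr(X_0>0)\,\E T_n\geq\pr(X_0>0)(1-\rho)^{1/q}.$$
The right side is positive and does not depend on $n$. \qed

\subsection{Proof of Theorem \ref{main}}

Whether $ui$ and $vj$ are adjacent depends only on whether $u$ and $v$ are equal or adjacent, and on a fresh random choice for that pair. Consequently, for each $k$, \emph{the subgraphs induced by the descendants of the different vertices of $G_k$ evolve as independent copies of the one-vertex process $(H_n)$}.

In the three propositions below $G_0$ is a single vertex, so $G_n=H_n$ and $X_0=0$. We return to general $G_0$ at the end.

\begin{prop}\label{conv}
There is a random variable $X$ with values in $\N_0\cup\{\infty\}$ such that, for every $d\in\N_0$, we have $\pr(X_n\leq d)\downarrow\pr(X\leq d)$ and $p^{(n)}_d\to\pr(X=d)$ almost surely.
\end{prop}

\begin{proof}
Fix $d$, and let $F_n$ be the fraction of the vertices of $H_n$ with degree at most $d$. The descendants of the two vertices of $H_1$ induce two independent copies of $H_n$ in $H_{n+1}$. The edges between the copies only raise degrees, so
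$$0\leq F_{n+1}\leq\tfrac12(F_n'+F_n''),$$
where $F_n'$ and $F_n''$ are independent copies of $F_n$. Taking means shows that $\E F_n=\pr(X_n\leq d)$ is non-increasing in $n$. Its limit is non-decreasing in $d$, and we take it as the definition of $\pr(X\leq d)$. Taking second moments gives
$$\E F_{n+1}^2\leq\E F_n^2-\tfrac12\Var F_n.$$
This telescopes to $\sum_n\Var F_n\leq2$. Hence $\sum_n(F_n-\E F_n)^2$ is almost surely finite, and $F_n\to\pr(X\leq d)$ almost surely. Now take differences in $d$.
\end{proof}

Since the tail probabilities of $X_n$ increase to those of $X$, monotone convergence gives
\begin{equation}\label{mono}
\E X^p=\sup_n\E X_n^p\qquad(p>0).
\end{equation}
Also, by dominated convergence, $\psi_n$ converges pointwise to the function $\psi\geq0$ given by
$$\psi(0)=0,\qquad\psi(t)=1-\sum_{d\in\N_0}\pr(X=d)(1-t)^d\quad(0<t\leq1).$$
By Lemma \ref{gf} we have $L\psi=\psi$. We next use this equation to bound $\psi$ from below.

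\begin{prop}\label{key}
If $\beta>0$, $p>0$ and $M(p)\geq1$, then $\psi(t)\geq\dfrac{\beta}{\beta+p}\,t^p$ for all $t\in[0,1]$.
\end{prop}

\begin{proof}
Let $u(t)=\beta t^p/(\beta+p)$. By \eqref{fl},
$$\tfrac12\bigl(u(g_0(t))+u(g_1(t))\bigr)\geq M(p)(1+t)^{-p}u(t)\geq(1-pt)u(t),$$
and therefore
$$(Lu)(t)\geq\beta t+\bigl(1-(\beta+p)t\bigr)u(t)=u(t)+\beta t(1-t^p)\geq u(t).$$
Let $S=\sup_{[0,1]}(u-\psi)\leq1$. From $u\leq Lu$ and $\psi=L\psi$ we get $u(t)-\psi(t)\leq(1-\beta t)S$. Also $u(t)-\psi(t)\leq t^p$, so
$$S\leq\max_{0\leq t\leq1}\min\{t^p,(1-\beta t)S\}.$$
If $S$ were positive, the continuous function being maximised would be less than $S$ at every point of $[0,1]$, a contradiction. Hence $S\leq0$.
\end{proof}

\begin{prop}\label{mom}
If $\beta>0$ and $p>0$, then $\E X^p<\infty$ if and only if $M(p)<1$.
\end{prop}

\begin{proof}
Suppose that $M(p)<\rho<1$. For $x\geq1$ the ratio $R_i(x)/x$ is at most $3$, and by the weak law of large numbers it tends to $m_i$ in probability as $x\to\infty$. So $\E R_i(x)^p/x^p\to m_i^p$, and there is a constant $C$ with
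$$\tfrac12\bigl(\E R_0(x)^p+\E R_1(x)^p\bigr)\leq\rho x^p+C\qquad(x\in\N_0).$$
Thus $\E X_{n+1}^p\leq\rho\,\E X_n^p+C$, and \eqref{mono} gives $\E X^p\leq C/(1-\rho)$.

Suppose instead that $M(p)\geq1$. If $p\geq1$, then Jensen's inequality and $(a+b)^p\geq a^p+b^p$ give
$$\E X_{n+1}^p\geq\E(m_{\xi_{n+1}}X_n+\beta)^p\geq\E X_n^p+\beta^p,$$
so $\E X^p=\infty$ by \eqref{mono}. If $p<1$ and $\E X^p$ were finite, then dominated convergence would give
$$t^{-p}\psi(t)\leq t^{-p}\,\E\min\{1,tX\}\leq\E\min\{X^p,t^{1-p}X\}\to0\qquad(t\downarrow0),$$
contrary to Proposition \ref{key}.
\end{proof}

It remains to combine the propositions and to allow an arbitrary initial graph.

\begin{proof}[Proof of Theorem \ref{main}]
Call an edge of $G_n$ \emph{internal} if its ends descend from the same vertex of $G_0$, and \emph{external} otherwise. The internal edges form finitely many disjoint copies of the process $(H_n)$. By Proposition \ref{conv}, the fraction of vertices meeting exactly $d$ internal edges tends almost surely to $\pr(X=d)$. Edges created by rule (b) are internal, and the other rules preserve the type of an edge. So the external edges form the process started from $G_0$ with $\beta=0$.

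Suppose that $m_0m_1<1$. Then $M(p)<1$ for small $p>0$: either $m_0=0$ and $M(p)=\frac12$, or $M(0)=1$ and $M'(0)=\frac12\log(m_0m_1)<0$. By Proposition \ref{mom}, $X$ is almost surely finite. By Theorem \ref{beta0}(a), the fraction of vertices meeting an external edge tends almost surely to zero. This proves (a), and (b) is Proposition \ref{mom}.

Suppose that $m_0m_1\geq1$. Then $M(p)\geq(m_0m_1)^{p/2}\geq1$ for every $p>0$. Letting $p\downarrow0$ in Proposition \ref{key} gives $\psi(\frac12)=1$, so $X=\infty$ almost surely. Hence the fraction of vertices meeting at most $d$ internal edges tends almost surely to zero. This fraction is at least $p^{(n)}_d$, which proves (c).
\end{proof}

\end{document}
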